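\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\CMO}{\operatorname{CMO}}
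\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[An optimal rectangular $T1$ theorem for compactness]{An optimal rectangular $T1$ theorem for compactness on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a compact $T1$ theorem for singular integrals with any number of parameters in which the operator is tested on rectangles only. If the testing constants, multiplied by an explicit doubly logarithmic function of the side lengths, tend to zero, then the operator is compact on $L^p(w)$ for all $1<p<\infty$ and all product $A_p$ weights. No product $\CMO$ condition and no vanishing of the kernels is assumed, and the partial transposes may be unbounded. The doubly logarithmic function is the smallest possible one. We also extend the bi-parameter $\CMO$ theorems of Cao--Yabuta--Yang and Stockdale--Waters to any number of parameters.
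\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the main theorems}
The $T1$ theorem of David and Journ\'e \cite{DJ} decides the boundedness of a singular integral by tests on cubes. Its product version is due to Journ\'e \cite{Jou}, and dyadic treatments were given by Martikainen \cite{Mar} and Ou \cite{Ou}. The product theorem has two drawbacks. Its hypotheses involve product $\BMO$, which is defined through arbitrary open sets and cannot be defined through rectangles \cite{Car}. They also involve the partial transposes of $T$, which need not be bounded when $T$ is \cite{Jou}; see also \cite{MO}.

Compactness in one parameter was characterized by Villarroya \cite{Vil}, and simpler criteria are in \cite{MS, BLOT}. In two parameters, Cao, Yabuta and Yang \cite{CYY} obtained compactness on $L^p(w)$ from five hypotheses: compact full and partial kernel representations, weak compactness, a diagonal $\CMO$ condition, and a product $\CMO$ condition for $T$ and all its transposes. A multilinear version is in \cite{CY}. Stockdale and Waters \cite{SW} removed the vanishing assumptions on the kernels and characterized the simultaneous compactness of $T$ and its partial transpose. These product theorems are confined to two parameters, and they inherit both drawbacks.

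The aim of this paper is to determine how far tests on rectangles can go. We work on $\R^{n_1}\times\dots\times\R^{n_m}$ and put $[m]=\{1,\dots,m\}$. For a dyadic rectangle $R=R_1\times\dots\times R_m$ and $S\subset[m]$ let $R_S=\prod_{i\in S}R_i$. The \emph{testing constant} of $T$ on $R$ is
\begin{equation}\label{test}
\ft_T(R):=|R|^{-\frac12}\max_{S\subset[m]}\ \sup_{\|f\|_2,\,\|g\|_2\le1}
\big|\la T(\one_{R_S}\otimes f),\,g\otimes\one_{R_{S^c}}\ra\big|,
\end{equation}
where $f$ and $g$ are dyadic step functions of the variables in $S^c$ and $S$, respectively. Let $\lambda(k)=\log(e+|k|)$. For $k\in\Z^m$ arrange $\lambda(k_1),\dots,\lambda(k_m)$ as $\lambda_{(1)}\ge\dots\ge\lambda_{(m)}$, and set
\begin{equation}\label{gauge}
\Lambda(k):=\lambda_{(2)}^2\,\lambda_{(3)}\cdots\lambda_{(m)}\qquad(\Lambda:=1\text{ if }m=1).
\end{equation}
We write $\Lambda(R)=\Lambda(k)$ if $\ell(R_i)=2^{-k_i}$ for each $i$. The notation $R\to\infty$ means that $R$ leaves every finite family of dyadic rectangles.

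\begin{theorem}\label{thm:main}
Let $m\ge1$ and let $T$ be an $m$-parameter singular integral (cf. Definition \ref{def:SIO}). Suppose that \emph{one} of the following holds:
\begin{enumerate}
\item[(H1)] $\ft_T(R)$ is finite for every $R$, and $\Lambda(R)\,\ft_T(R)\to0$ as $R\to\infty$;
\item[(H2)] $T$ satisfies the $\CMO$ condition (cf. Definition \ref{def:CMO}).
\end{enumerate}
Then $T$ is compact on $L^p(w)$ whenever $1<p<\infty$ and $w\in A_p(\R^{n_1}\times\dots\times\R^{n_m})$.

Conversely, if $T$ is compact on $L^2$, then $\ft_T(R)\to0$. If all partial transposes of $T$ are singular integrals, then {\rm(H2)} holds if and only if all of them are compact on $L^2$.
\end{theorem}

Thus (H1) differs from a necessary condition only by the factor $\Lambda$. Our second theorem shows that this factor cannot be lowered. By a \emph{gauge} we mean a function $\Lambda':\{0,1,\dots\}^m\to(0,\infty)$ which is nondecreasing in each variable and satisfies $\Lambda'(2\kappa_1+1,\dots,2\kappa_m+1)\le C\Lambda'(\kappa)$. We put $\Lambda'(R)=\Lambda'(|k_1|,\dots,|k_m|)$. The function $\Lambda$ is a gauge.

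\begin{theorem}\label{thm:sharp}
Let $m\ge2$.
\begin{enumerate}
\item[(a)] Hypothesis {\rm(H1)}, with a gauge $\Lambda'$ in place of $\Lambda$, implies compactness on $L^2$ if and only if $\Lambda'\ge c\Lambda$ for some $c>0$.
\item[(b)] Some singular integral satisfies {\rm(H1)} and has a partial transpose which is unbounded on $L^2$.
\end{enumerate}
The examples in both parts are bounded on $L^2$ and have smooth product Calder\'on--Zygmund kernels.
\end{theorem}

Let us compare these statements with earlier work. First, (H1) replaces the five hypotheses of \cite{CYY} by one test, in which no open set appears. For $m=2$ and $R=I\times J$ it asks that
\[
\|T\one_R\|_2,\quad \|T^*\one_R\|_2,\quad |\la T(\one_I\otimes f),g\otimes\one_J\ra|,\quad |\la T(f\otimes\one_J),\one_I\otimes g\ra|
\]
be $o\big(|R|^{1/2}\log^{-2}(e+\min\{|k_1|,|k_2|\})\big)$, uniformly over unit vectors $f,g$. No rate is required while one side length stays in a fixed range. By Theorem \ref{thm:sharp}(b), this covers operators out of reach of any theorem whose hypotheses are invariant under partial transposition, such as those of \cite{CYY, SW}.

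Second, the result under (H2) contains the main theorem of \cite{CYY} (Remark \ref{rem:CYY}). For $m=2$ it is a Haar version of the theorem of \cite{SW}, and for $m\ge3$ it appears to be new.

Third, one might hope that $\ft_T(R)\to0$ characterizes compactness. This is so for $m=1$ (compare \cite{BLOT}), and Theorem \ref{thm:sharp}(a) disproves it for every $m\ge2$. We do not claim that (H1) or (H2) is necessary for the compactness of $T$ alone.

Several ideas are borrowed. We expand $T$ in the manner of Beylkin--Coifman--Rokhlin \cite{BCR} and Figiel \cite{Fig}, and our Lemma \ref{lem:red} is close in spirit to the abstract compactness criterion of \cite{SW}. The logarithms come from a Rademacher--Menshov decomposition of the scales. Lemma \ref{lem:emb} is a variant of the logarithmic matrix Carleson embedding theorem of Katz \cite{Katz} and Nazarov--Treil--Volberg \cite{NTV}. The building block of our examples is the Hilbert matrix construction of Nazarov--Pisier--Treil--Volberg \cite{NPTV}. We make it scalar valued by storing its vector index in the scales of another parameter. The weighted bound in Proposition \ref{prop:weight} goes back to R. Fefferman \cite{Fef} for $m=2$; see \cite{HPW, ALMV} for operators satisfying all the $T1$ conditions. We prove it in the generality that we need.

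\subsection{Multi-parameter singular integral operators}
Fix a dyadic grid in each $\R^{n_i}$ and a number $\delta\in(0,1]$. For $A\subset[m]$ let $\cS_A$ be the span of the indicators of dyadic rectangles in $\prod_{i\in A}\R^{n_i}$, with $\cS_\emptyset=\mathbb C$ and $\cS=\cS_{[m]}$. An operator is a bilinear form $\la Tf,g\ra$ on $\cS\times\cS$. It is called bounded or compact if it extends to such an operator. A \emph{partial transpose} is obtained by exchanging the roles of $f$ and $g$ in some (possibly empty) set of parameters.

A \emph{pair} in the $i$th parameter is $\theta=(h_I^\eta,h_J^{\eta'})$, where $I,J\subset\R^{n_i}$ are dyadic cubes of equal size and $(\eta,\eta')\ne(0,0)$; see Section \ref{sec:Haar} for the Haar functions. Its \emph{offset} $u\in\Z^{n_i}$ is given by $J=I+\ell(I)u$. An \emph{$A$-pair} is a tuple $\theta=(\theta_i)_{i\in A}$ of pairs, with offset $u(\theta)=(u_i)_{i\in A}$. It is \emph{separated} if $|u_i|\ge2$ for some $i\in A$. For $f,g\in\cS_{A^c}$ we put
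\[
\la T[\theta]f,g\ra:=\Big\la T\Big(\bigotimes_{i\in A}h_{I_i}^{\eta_i}\otimes f\Big),\bigotimes_{i\in A}h_{J_i}^{\eta_i'}\otimes g\Big\ra,
\qquad \omega(\theta):=\prod_{i\in A}(1+|u_i|)^{-n_i-\delta}.
\]
So $T[\theta]=T$ if $A=\emptyset$, and $T[\theta]$ is a number if $A=[m]$.

\begin{definition}\label{def:SIO}
We call $T$ an \emph{$m$-parameter singular integral} with constant $C_0$ if
\begin{enumerate}
\item[(i)] $|\la T\one_R,\one_{R'}\ra|\le C_0|R|$ for all dyadic rectangles $R,R'$ with the same side lengths;
\item[(ii)] $\|T[\theta]\|_{L^2\to L^2}\le C_0\,\omega(\theta)$ for every $A$ and every separated $A$-pair $\theta$.
\end{enumerate}
\end{definition}

It is enough to check (ii) when $|u_i|\ge2$ for all $i\in A$, since freezing more variables does not increase the norm. Hence (ii) follows from Journ\'e's assumption that $T$ has, in the variables of each nonempty $A$, a product $\delta$-Calder\'on--Zygmund kernel with values in the bounded operators in the other variables. One simply uses the cancellation of one Haar function in each parameter of $A$.

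If $T$ is a singular integral, then $|T[\theta]|\lesssim\omega(\theta)$ for all $[m]$-pairs. Moreover, every $T[\theta]$ is a singular integral in the remaining parameters, with constant $\lesssim\omega(\theta)$.

The \emph{symbols} of $T$ are the sequences
\[
b^S_R(T):=\la T(1\otimes h_{R_{S^c}}),\,h_{R_S}\otimes1\ra,\qquad S\subset[m].
\]
Here the function $1$ on $\R^{n_i}$ is expanded into indicators of cubes of side $\ell(R_i)$, which gives an absolutely convergent series. Let $\|b\|_{\BMO}^2=\sup_\Omega|\Omega|^{-1}\sum_{R\subset\Omega}|b_R|^2$, where $\Omega$ runs over finite unions of dyadic rectangles. Let $\CMO$ be the closure of the finitely supported sequences in this norm. When no parameter is left, a number is its own symbol and $\BMO=\CMO=\mathbb C$.

A family of numbers $x_\theta\ge0$, indexed by $A$-pairs, \emph{vanishes} if for each $u$ and $\eps>0$ only finitely many $\theta$ of offset $u$ have $x_\theta>\eps$.

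\begin{definition}\label{def:CMO}
We say that $T$ satisfies the \emph{$\CMO$ condition} if, for all $A\subset[m]$ and $S\subset A^c$, the symbols $b^S(T[\theta])$ lie in $\CMO$ for all $A$-pairs $\theta$, and their $\BMO$ norms vanish.
\end{definition}

For $A=\emptyset$ this is the product $\CMO$ condition, and for $A=[m]$ it is a weak compactness property.

Section \ref{sec:pre} collects notation and one-parameter lemmas. Section \ref{sec:red} reduces Theorem \ref{thm:main} to three propositions. Two of them are proved in Section \ref{sec:aux} and the principal one in Section \ref{sec:main}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We use $\ell^\infty$ distances. An unmarked norm is a Hilbert space norm or the corresponding operator norm. The average of $f$ over $I$ is $\la f\ra_I$. A pairing or an average in some of the variables is a function of the others. Implicit constants may depend on the dimensions, $\delta$, $C_0$, exponents, and upper bounds for the characteristics of weights.

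\subsection{Haar functions}\label{sec:Haar}
In $\R^n$ let $\D_k$ be the dyadic cubes of \emph{generation} $k$, that is, of side $2^{-k}$. We write $h_I^0=|I|^{-1/2}\one_I$, and $h_I^\eta$ with $\eta\in\{0,1\}^n\setminus\{0\}$ for the normalized cancellative Haar functions. The symbol $h_I$ denotes a cancellative one, with the sum over $\eta$ understood, and $h_R=\bigotimes_ih_{R_i}$. Let $E_k$ be the conditional expectation on $\D_k$, let $D_k=E_{k+1}-E_k$, and let $\Delta_V=\sum_{k\in V}D_k$ for $V\subset\Z$.

\subsection{Weights}
The product classes $A_p$, $1\le p<\infty$, are defined by the Muckenhoupt condition over products of cubes. Let $\mathsf M$ be the strong maximal operator and $\mathsf Sf=(\sum_R|\la f,h_R\ra|^2\one_R/|R|)^{1/2}$. We use the following standard facts, in which $1<p<\infty$ and $w\in A_p$; see \cite[Chapter IV]{GR} and \cite{CMP, HPW}.
\begin{itemize}
\item $\mathsf M$ is bounded on $L^p(w)$, and $\|\mathsf Sf\|_{L^p(w)}\simeq\|f\|_{L^p(w)}$.
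\item Almost all slices of $w$ are uniformly in $A_p$. For some $\eps>0$ depending only on $[w]_{A_p}$, we have $w\in A_{p-\eps}$ and $w^{1+\eps}\in A_p$.
\item A weight is in $A_2$ if and only if it is a quotient of two $A_1$ weights.
\item If $\|F\|_{L^{r}(v)}\lesssim\|G\|_{L^{r}(v)}$ for a family of pairs $(F,G)$, one $r\in[1,\infty)$ and all $v\in A_r$, then the same inequality holds in $L^p(w)$.
\end{itemize}

\subsection{Technical lemmas}
We first organize the generations. A \emph{block of level} $t\ge0$ is a set
\[
W=\{j\in\Z:|j-3^ta|<3^t/2\},\qquad a\in\Z.
\]
The blocks of level $t$ partition $\Z$, and $W$ lies in a unique block $\widehat W$ of level $t+1$. Put
\[
k_W:=3^ta-\tfrac32(3^t-1),\qquad V_W:=[k_{\widehat W},k_W)\cap\Z.
\]
Direct computation gives
\begin{equation}\label{blocks}
\begin{gathered}
3^t-1\le j-k_W\le2(3^t-1)\quad(j\in W),\qquad V_W\subset[3^t(a-6),3^t(a-1)],\\
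|k_W|\ge\tfrac12(3^t-3),\qquad e+|k_W|\simeq3^t(1+|a|).
\end{gathered}
\end{equation}
In particular $k_{\widehat W}<k_W$, and the sets $V_W$ of one level have bounded overlap.

\begin{lemma}\label{lem:fact}
There are $\alpha_W,\beta_W>0$ with $\alpha_W\beta_W=1/\lambda(k_W)$ such that, for every $j\in\Z$,
\[
\sum_{W:\,j\in V_W}\alpha_W^2+\sum_{W:\,j\in W}\beta_W^2\lesssim1.
\]
\end{lemma}

\begin{proof}
If $a=0$, take $\alpha_W=1$. The corresponding sets $V_W\subset3^t[-6,-1]$ have bounded overlap, and $\beta_W\simeq(1+t)^{-1}$ is square summable. If $1\le a\le6$, take $\beta_W=1$. These blocks $W$ have bounded overlap, and $\alpha_W\simeq(1+t)^{-1}$. For all other $a$ take $\alpha_W=\beta_W$. Then each $j\in V_W\cup W$ has $|j|\simeq3^t|a|$. So a given $j$ meets $O(\lambda(j))$ such blocks, and $\alpha_W^2\simeq1/\lambda(j)$ for each of them.
\end{proof}

Let $I\in\D_j$, and let $W$ be the block of level $t$ containing $j$. Denote by $K_t(I)$ the cube of $\D_{k_W}$ containing $I$, and put
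\[
d_tf(I):=\la f\ra_{K_t(I)}-\la f\ra_{K_{t+1}(I)}.
\]
This is the value of $\Delta_{V_W}f$ on $K_t(I)$. Since $K_0(I)=I$, a step function $f$ satisfies $\la f\ra_I=\sum_{t\ge0}d_tf(I)$. For $\rho\ge1$ define
\[
\Gamma_I^\rho f:=\sup_I|D_jf|+\sum_{t:\ \dist(I,K_t(I)^c)\le\rho\ell(I)}|d_tf(I)|.
\]

\begin{lemma}\label{lem:Gamma}
If $v\in A_2(\R^n)$, then $\sum_Iv(I)(\Gamma_I^\rho f)^2\lesssim\log^2(2+\rho)\,\|f\|^2_{L^2(v)}$.
\end{lemma}

\begin{proof}
The first term of $\Gamma_I^\rho f$ is handled by the square function. Fix $t$, a block $W$ of level $t$, $j\in W$ and $K\in\D_{k_W}$. The cubes $I\in\D_j$ in $K$ with $\dist(I,K^c)\le\rho\ell(I)$ fill a proportion $\lesssim q_t:=\min\{1,\rho2^{-3^t}\}$ of $K$. By the $A_\infty$ property their total $v$-measure is $\lesssim q_t^\eps v(K)$ for some $\eps>0$. So the terms with index $t$ contribute at most a constant times
\[
q_t^\eps\sum_{W\text{ of level }t}3^t\|\Delta_{V_W}f\|_{L^2(v)}^2
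\lesssim9^tq_t^\eps\sum_k\|D_kf\|^2_{L^2(v)}\lesssim9^tq_t^\eps\|f\|^2_{L^2(v)}.
\]
Since $\sum_t3^tq_t^{\eps/2}\lesssim\log(2+\rho)$, Minkowski's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:emb}
Let $\mathbb E_s=E_{k_s}$ for an increasing sequence $(k_s)_{s\in\Z}$. Let $C_s$ be functions, constant on the cubes of $\D_{k_s}$, whose values are operators from a Hilbert space $H$ into Hilbert spaces. Suppose that for all $s$ and all $\xi\in H$,
\[
\mathbb E_s\sum_{r\ge s}\|C_r\xi\|^2\le\tau^2\|\xi\|^2,\qquad \mathbb E_s\sum_{r\ge s}\|C_r\|^2\le M.
\]
Then $\big(\int\sum_s\|C_s\mathbb E_sf\|^2\big)^{1/2}\lesssim\tau\log(2+M/\tau^2)\|f\|$ for all $f\in L^2(\R^n;H)$.
\end{lemma}

\begin{proof}
We may assume that $\tau=1$ and that only finitely many $C_s$ are nonzero. Then $\|C_s\|\le1$. Write $f_s=\mathbb E_sf$ and $f_\infty=f$. For integers $q\ge0$ consider the stopping times
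\[
\sigma(q)=\min\Big\{s:\sum_{r\le s}\|C_r\|^2>q\Big\}\in\Z\cup\{\infty\}.
\]
We have $C_s=0$ for $s<\sigma(0)$, and $\sum_{\sigma(q)\le s<\sigma(q+1)}\|C_s\|^2\le2$. Choose an integer $L\simeq\log(2+M)$ with $2^L\ge2M$, and put $q_l=2^l\lfloor2^{-l}q\rfloor$. For $\sigma(q)\le s<\sigma(q+1)$ write
\[
f_s=(f_s-f_{\sigma(q)})+\sum_{l=0}^{L-1}(f_{\sigma(q_l)}-f_{\sigma(q_{l+1})})+f_{\sigma(q_L)}.
\]
It suffices to show that each of these $L+2$ terms, put in place of $f_s$, gives $\int\sum_s\|C_sf_s\|^2\lesssim\|f\|^2$.

By Doob's inequality, the first term gives at most $8\sum_q\|f_{\sigma(q+1)}-f_{\sigma(q)}\|^2\le8\|f\|^2$. The $l$th middle term is known at time $\sigma(q_l)$ and is used only for $s\ge\sigma(q_l)$. By the first hypothesis it gives at most $\sum_{a\text{ odd}}\|f_{\sigma(2^la)}-f_{\sigma(2^l(a-1))}\|^2\le\|f\|^2$.

In the same way the last term gives at most $\sum_{a\ge0}\int_{G_a}\|f_{\sigma(2^La)}\|^2$, where $G_a=\{\sigma(2^La)<\infty\}$. On $G_{a+1}$ we have $\sum_{r\ge\sigma(2^La)}\|C_r\|^2>2^L\ge2M$. By the second hypothesis, $G_{a+1}$ occupies at most half of each stopping cube of $\sigma(2^La)$. Hence the sum is at most $2\sum_a\int_{G_a\setminus G_{a+1}}\sup_s\|f_s\|^2\le8\|f\|^2$.
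\end{proof}

\section{Reductions of the proof}\label{sec:red}

Let $\theta=(h_I^\eta,h_J^{\eta'})$ be a pair in one parameter, and let $f,g$ be step functions of that parameter. Put
\[
\la f\ra_\theta:=\sum_{t:\ K_t(I)=K_t(J)}d_tf(J).
\]
For these $t$ we have $d_tf(I)=d_tf(J)$. For all other $t$, the cube $J$ lies outside $K_t(I)$, and $I$ lies outside $K_t(J)$. Therefore
\begin{equation}\label{avg}
|\la f\ra_P-\la f\ra_\theta|\le\Gamma_P^\rho f\qquad\text{for }P\in\{I,J\}\text{ and }\rho\ge1+|u|.
\end{equation}

Let $\cI_\theta(f,g)=\la f,h_I^\eta\ra\la g,h_J^{\eta'}\ra$. We define a \emph{paraproduct part} $\cP_\theta$ and a \emph{local part} $\cL_\theta$. Both are zero if $\eta,\eta'\neq0$. If $\eta=0$, then $\cI_\theta(f,g)=|I|^{1/2}\la f\ra_I\la g,h_J^{\eta'}\ra$, and we obtain $\cP_\theta$ and $\cL_\theta$ by replacing $\la f\ra_I$ with $\la f\ra_J$ and $\la f\ra_\theta$, respectively. The case $\eta'=0$ is symmetric.

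Let $\cX\in\{\cP,\cL\}$ and $\cR_\theta=\cI_\theta-\cX_\theta$. Then $\cR_\theta(f,g)=\la f,\phi_\theta\ra\la g,\psi_\theta\ra$ with step functions $\phi_\theta,\psi_\theta$. By \eqref{avg}, each of $\phi_\theta,\psi_\theta$ has the form $\zeta_I+\zeta_J$, where
\begin{equation}\label{split}
|\la f,\zeta_P\ra|\lesssim|P|^{1/2}\,\Gamma_P^\rho f\qquad\text{for }P\in\{I,J\}\text{ and }\rho\ge1+|u|.
\end{equation}

Choose one of $\cI,\cX,\cR$ in each parameter, take the tensor product of the chosen functionals, multiply by $T[\theta]$, and sum over all $[m]$-pairs. The resulting forms are denoted by expressions such as $\cR_A\cX_{A^c}T$. Here $\cI$ is understood in parameters that are not mentioned, and $\cX$ without subscript acts in all parameters of the form that follows it.

These series converge absolutely on $\cS$. Indeed, in one parameter a step function has a bounded number of nonzero Haar coefficients in each generation $j$, and none for large $j$. The functionals of generation $j$ are $O(2^{jn})$, and $\omega$ is summable over the offsets. This remains true if $\la f\ra_\theta$ is expanded as a sum over $t$.

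The choice of $\cI$ in all parameters gives back $T$. To see this, use in each parameter the identity
\[
f\otimes g=E_{-k}f\otimes E_{-k}g+\sum_{j\ge-k}(D_jf\otimes D_jg+E_jf\otimes D_jg+D_jf\otimes E_jg),
\]
and note that the first term is negligible as $k\to\infty$ by Definition \ref{def:SIO}(i). Consequently, with $\theta$ an $A$-pair in the second formula,
\begin{equation}\label{expand}
T=\sum_{A\subset[m]}\cR_A\cX_{A^c}T,\qquad \cX T[\theta]=\sum_{B\subset A^c}(-1)^{|B|}\cR_BT[\theta].
\end{equation}
Moreover, with $\phi_\theta=\bigotimes_{i\in A}\phi_{\theta_i}$ and $\psi_\theta=\bigotimes_{i\in A}\psi_{\theta_i}$, the forms $\cR_AT$ and $\cR_A\cX_{A^c}T$ are given by
\begin{equation}\label{form}
\sum_{A\text{-pairs }\theta}\big\la B_\theta\la f,\phi_\theta\ra,\la g,\psi_\theta\ra\big\ra
\end{equation}
with $B_\theta=T[\theta]$ and $B_\theta=\cX T[\theta]$, respectively.

Call a family $(B_\theta)$ \emph{null} if each $B_\theta$ is compact on $L^2$ and the norms vanish. By \eqref{split} and Lemma \ref{lem:Gamma}, the functions $\phi_\theta$ of a fixed offset $u$ satisfy Bessel's inequality with constant $\lesssim\prod_i\log^2(2+|u_i|)$, and so do the $\psi_\theta$. Hence the part of \eqref{form} with offset $u$ has norm
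\begin{equation}\label{offset}
\lesssim\prod_{i\in A}\log^2(2+|u_i|)\ \sup_{u(\theta)=u}\|B_\theta\|.
\end{equation}
If the family is null, this part is a norm limit of finite sums of compact operators, and so it is compact.

\begin{lemma}\label{lem:red}
Let $T$ be a singular integral and $\cX\in\{\cP,\cL\}$.
\begin{enumerate}
\item[(a)] We have $\|\cX T[\theta]\|\lesssim\omega(\theta)$ for separated $\theta$. If $T$ is bounded on $L^2$, this holds for all $\theta$, with a constant depending also on $\|T\|$.
\item[(b)] $T$ is compact on $L^2$ if and only if, for each $A\subset[m]$, the family $(\cX T[\theta])$ indexed by $A$-pairs is null.
\end{enumerate}
\end{lemma}

\begin{proof}
In both situations of (a), $\|T[\theta,\theta']\|\lesssim\omega(\theta)\omega(\theta')$ for every $B$-pair $\theta'$ with $B\subset A^c$. So (a) follows from the second formula in \eqref{expand} by summing \eqref{offset} over the offsets of $\theta'$.

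Suppose that the families in (b) are null. By (a) and \eqref{offset}, each $\cR_A\cX_{A^c}T$ is a norm convergent series of compact operators, because only finitely many offsets are not separated. Thus $T$ is compact.

Conversely, let $T$ be compact. The functions $h_I^\eta$, including those with $\eta=0$, tend weakly to zero as $I\to\infty$. So do their tensor products with arbitrary unit vectors. Hence the family $(T[\theta,\theta'])$ is null. By \eqref{offset} and dominated convergence over the offsets of $\theta'$, the family $(\cR_BT[\theta])$ is null. Now use \eqref{expand}.
\end{proof}

Theorem \ref{thm:main} rests on the following three statements.

\begin{proposition}\label{prop:para}
For a singular integral $T$,
\[
\|b^{[m]}(T)\|_{\BMO}\le\|\cP T\|\lesssim\max_S\|b^S(T)\|_{\BMO}.
\]
If all symbols lie in $\CMO$, then $\cP T$ is compact. If $\cP T$ is compact, then $b^{[m]}(T)\in\CMO$.
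\end{proposition}

\begin{proposition}\label{prop:weight}
A singular integral which is bounded on $L^2$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$.
\end{proposition}

\begin{proposition}\label{prop:local}
Let $T$ be a singular integral satisfying {\rm(H1)}, with $\sup_R\Lambda(R)\ft_T(R)\le\eps\le1$. Then $\cL T$ is compact and $\|\cL T\|\lesssim\eps\log(e/\eps)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta$ be an $A$-pair and $R'$ a dyadic rectangle in the variables of $A^c$. Expand each $h_{I_i}^{\eta_i}$ into indicators of the children of $I_i$, and absorb $h_{J_i}^{\eta_i'}$ into the function $g$ of \eqref{test}. This gives
\begin{equation}\label{slice}
\ft_{T[\theta]}(R')\lesssim\max_Q\ft_T(Q\times R'),
\end{equation}
where $Q$ runs over products of children of the $I_i$. For $A=[m]$ the left side means $|T[\theta]|$. Also $\Lambda(R')\le\Lambda(Q\times R')$, with equality when $Q$ has unit sides.

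Assume (H1). By \eqref{slice}, each $T[\theta]$ satisfies (H1), and the numbers $\sup_{R'}\Lambda(R')\ft_{T[\theta]}(R')$ are bounded and vanish. After multiplying $T$ by a constant, they are at most $1$. By Proposition \ref{prop:local}, or directly if $A=[m]$, the families $(\cL T[\theta])$ are null. If instead (H2) holds, the families $(\cP T[\theta])$ are null by Proposition \ref{prop:para}. In both cases $T$ is compact on $L^2$ by Lemma \ref{lem:red}.

As in \cite{CYY}, weighted compactness follows by interpolation. Let $P_k$ be the projections onto an exhausting sequence of finite sets of Haar functions. Then $T-P_kT\to0$ in norm on $L^2$. These operators are uniformly bounded on each $L^r(v)$ with $v\in A_r$, by Proposition \ref{prop:weight}. The Riesz--Thorin theorem gives norm convergence on $L^p$. Stein--Weiss interpolation between $L^p$ and $L^p(w^{1+\eps})$ then gives it on $L^p(w)$. Since $P_kT$ has finite rank, $T$ is compact on $L^p(w)$.

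Now let $T$ be compact on $L^2$. If $R\to\infty$, then along a subsequence $R_i\to\infty$ for a fixed $i$. One of the two normalized functions in \eqref{test} has the factor $h^0_{R_i}$, and so tends weakly to zero. Thus $\ft_T(R)\to0$.

Finally, let all partial transposes be singular integrals. Condition (H2) is invariant under partial transposition, so it makes all of them compact. Conversely, if $T$ is compact, Lemma \ref{lem:red} and Proposition \ref{prop:para} give the part of (H2) with $S=A^c$. The part with any other $S$ is the same statement for the transpose of $T$ in the parameters $A^c\setminus S$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{$\BMO$ estimates}
Summing over the cubes that carry noncancellative Haar functions, we find
\begin{equation}\label{para}
\la\cP Tf,g\ra=\sum_{S\subset[m]}\sum_Qb_Q^S(T)\Big\la f,\frac{\one_{Q_S}}{|Q_S|}\otimes h_{Q_{S^c}}\Big\ra\Big\la g,h_{Q_S}\otimes\frac{\one_{Q_{S^c}}}{|Q_{S^c}|}\Big\ra .
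\end{equation}
If $f$ or $g$ equals $h_R$, only rectangles $Q\subset R$ contribute. Hence $\Pi=\cP T$ is \emph{local}, in the sense that
\begin{equation}\label{local}
\la\Pi f,h_R\ra=\la\Pi(\one_Rf),h_R\ra,\qquad\la\Pi h_R,g\ra=\la\Pi h_R,\one_Rg\ra.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:para}]
The upper bound is classical, and we recall the argument. Product $H^1$--$\BMO$ duality \cite{CF} states that
\[
\sum_Q|b_Q||a_Q|\lesssim\|b\|_{\BMO}\Big\|\Big(\sum_Q|a_Q|^2\frac{\one_Q}{|Q|}\Big)^{1/2}\Big\|_{L^1}.
\]
Take for $a_Q$ the product of the two pairings in \eqref{para}. With $\mathsf M_S$ the strong maximal operator in the variables of $S$, the square function above is at most
\[
\Big(\sum_{Q_{S^c}}\big(\mathsf M_S\la f,h_{Q_{S^c}}\ra\big)^2\frac{\one_{Q_{S^c}}}{|Q_{S^c}|}\Big)^{1/2}
\Big(\sum_{Q_S}\big(\mathsf M_{S^c}\la g,h_{Q_S}\ra\big)^2\frac{\one_{Q_S}}{|Q_S|}\Big)^{1/2}.
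\]
Its $L^1$ norm is $\lesssim\|f\|\|g\|$. Finitely supported symbols give operators of finite rank, so symbols in $\CMO$ give compact operators.

If $R\subset\Omega$, then \eqref{para} gives $\la\cP T\one_\Omega,h_R\ra=b_R^{[m]}(T)$. Let $P_{\mathcal F}$ be the Haar projection associated with a finite family $\mathcal F$ of rectangles. Then
\[
\sum_{R\subset\Omega,\ R\notin\mathcal F}|b_R^{[m]}(T)|^2\le\|(1-P_{\mathcal F})\cP T\|^2|\Omega|,
\]
and the remaining assertions follow.
\end{proof}

\begin{remark}\label{rem:CYY}
Let $m=2$ and let $T$ satisfy the five hypotheses of \cite[Theorem 1.1]{CYY}. Split Haar functions into indicators of children in each parameter where the offset is zero. Weak compactness and the kernel representations then give Definition \ref{def:SIO}(i) and
\[
|T[\theta_1,\theta_2]|\le\omega(\theta_1)\omega(\theta_2)\,\eps_1(\theta_1)\eps_2(\theta_2),
\]
with bounded vanishing families $\eps_1,\eps_2$. Next let $a$ be supported in a dyadic cube $Q\subset\R^{n_2}$, with $|a|\le1$ and $\int a=0$. Writing $1=\one_Q+\one_{3Q\setminus Q}+\one_{(3Q)^c}$ and using also the diagonal $\CMO$ condition, one gets
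\[
|\la T[\theta_1]1,a\ra|+|\la T[\theta_1]a,1\ra|\le\omega(\theta_1)\,\eps_1(\theta_1)\,\eps(Q)\,|Q|,
\]
where $\eps(Q)\to0$ as $Q\to\infty$. These are the computations of \cite[Section 4]{CYY}. By the John--Nirenberg inequality, the two symbols of $T[\theta_1]$ lie in $\CMO$ and have norm $\lesssim\omega(\theta_1)\eps_1(\theta_1)$. The one-parameter cases of \eqref{expand}, \eqref{offset} and Proposition \ref{prop:para} now give $\|T[\theta_1]\|\lesssim\omega(\theta_1)$. The second parameter is symmetric, and the product $\CMO$ hypothesis supplies the case $A=\emptyset$ of Definition \ref{def:CMO}. Thus $T$ is a singular integral in our sense and satisfies (H2).
\end{remark}

\subsection{Weighted estimates}

\begin{lemma}\label{lem:wlocal}
If $\Pi$ is bounded on $L^2$ and satisfies \eqref{local}, then $\|\Pi\|_{L^2(w)\to L^2(w)}\lesssim\|\Pi\|$ for all $w\in A_2$.
\end{lemma}

\begin{proof}
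Let $\|\Pi\|=1$, let $f$ be a finite Haar sum, and let $v\in A_1$. A rectangle with $2^l<\la v\ra_R\le2^{l+1}$ lies in $U_l=\{\mathsf Mv>2^l\}$. So \eqref{local} gives
\[
\|\Pi f\|^2_{L^2(v)}\lesssim\sum_R|\la\Pi f,h_R\ra|^2\la v\ra_R\le\sum_l2^{l+1}\|\one_{U_l}f\|^2\le4\int|f|^2\,\mathsf Mv\lesssim\|f\|^2_{L^2(v)}.
\]

Next fix $s>0$ and put $\Omega=\{\mathsf Sf>s\}$. Write $f=f_1+f_2$, where $f_1$ collects the Haar terms with $|R\cap\Omega|>|R|/2$. By \eqref{local}, $\Pi f_1$ is supported in $\{\mathsf M\one_\Omega>1/2\}$, which has $v$-measure $\lesssim v(\Omega)$. The rectangles of $f_2$ satisfy $v(R)\lesssim v(R\setminus\Omega)$, so $\|\Pi f_2\|^2_{L^2(v)}\lesssim\int_{\Omega^c}(\mathsf Sf)^2v$. Therefore
\[
v(\{|\Pi f|>s\})\lesssim v(\{\mathsf Sf>s\})+s^{-2}\int_{\{\mathsf Sf\le s\}}(\mathsf Sf)^2v.
\]
Integration against $s^{q-1}ds$ shows that $\|\Pi f\|_{L^q(v)}\lesssim\|f\|_{L^q(v)}$ for $1<q<2$ and $v\in A_1$. Extrapolation of the pairs $(|\Pi f|^q,|f|^q)$ gives the $L^2(w)$ bound for $w\in A_{2/q}$. Every $A_2$ weight is in this class for some $q>1$ depending only on its characteristic.
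\end{proof}

\begin{lemma}\label{lem:wshift}
Let $A=\{i\}$. Suppose that $\|B_\theta\|_{L^2(v)\to L^2(v)}\lesssim\omega(\theta)$ for all $A_2$ weights $v$ of the remaining variables. Then the form \eqref{form} is bounded on $L^2(w)$ for all $w\in A_2$.
\end{lemma}

\begin{proof}
Write $w=w_1/w_2$ with $w_1,w_2\in A_1$, and let $z$ denote the remaining variables. Fix $\rho\in\{1,2,4,\dots\}$ and consider the pairs with $\rho/2<1+|u|\le\rho$. Split $\phi_\theta$ and $\psi_\theta$ as in \eqref{split}. This gives four sums, according to the cubes $P,Q\in\{I,J\}$ attached to $f$ and $g$. In each of them we use the weight
\[
v_\theta(z)=\la w_1(\cdot,z)\ra_Q\big/\la w_2(\cdot,z)\ra_P.
\]
It is a quotient of $A_1$ weights of $z$, so it lies in $A_2$ uniformly. The term with index $\theta$ is therefore
\[
\lesssim\rho^{-n_i-\delta}\,|P|^{1/2}\|\Gamma^\rho_Pf\|_{L^2(v_\theta)}\,|Q|^{1/2}\|\Gamma_Q^\rho g\|_{L^2(1/v_\theta)}.
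\]
For fixed $P$ there are $O(\rho^{n_i})$ pairs. Their cubes $Q$ either all equal $P$ or have bounded overlap in $3\rho P$. By the $A_1$ condition and Jensen's inequality,
\[
\rho^{-n_i}\sum_{\theta:\ P\text{ fixed}}v_\theta\lesssim\frac{\operatorname{ess\,inf}_Pw_1}{\la w_2\ra_P}\le\la w\ra_P,
\qquad
\rho^{-n_i}\sum_{\theta:\ Q\text{ fixed}}v_\theta^{-1}\lesssim\la w^{-1}\ra_Q.
\]
Apply the Cauchy--Schwarz inequality, and then Lemma \ref{lem:Gamma} to the slices of $w$ and $1/w$. Each of the four sums is $\lesssim\rho^{-\delta}\log^2(2+\rho)\|f\|_{L^2(w)}\|g\|_{L^2(1/w)}$, which is summable in $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
By Lemmas \ref{lem:red}(a) and \ref{lem:wlocal}, each $\cP T[\theta]$ has norm $\lesssim\omega(\theta)$ on $L^2(v)$ for all $v\in A_2$. Applying Lemma \ref{lem:wshift} successively in each parameter of $A$ shows that $\cR_A\cP_{A^c}T$ is bounded on $L^2(w)$ for $w\in A_2$. Now use \eqref{expand} and extrapolation.
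\end{proof}

\section{The main estimates}\label{sec:main}

In this section we prove Proposition \ref{prop:local}. Since $\ft_T\le1$, \eqref{slice} and Definition \ref{def:SIO}(ii) give
\begin{equation}\label{tdecay}
\ft_{T[\theta]}(R')\lesssim\omega(\theta)\qquad\text{for all }\theta\text{ and }R'.
\end{equation}

\subsection{Reduction to one parameter}
Consider in one parameter the pairs with $\eta=0$. For fixed $J$ and $t$, the cubes $I$ with $K_t(I)=K_t(J)$ tile $K_t(J)$. Hence these pairs contribute
\[
\sum_W\sum_{K\in\D_{k_W}}\la T(\one_K\Delta_{V_W}f),\one_K\Delta_Wg\ra
\]
to $\cL T$. The pairs with $\eta'=0$ give the symmetric expression. In $m$ parameters we obtain
\begin{equation}\label{LT}
\la\cL Tf,g\ra=\sum_{S\subset[m]}\ \sum_{W_1,\dots,W_m}\ \sum_{R:\,R_i\in\D_{k_{W_i}}}\la T(\one_R\Delta^Sf),\one_R\Delta^{S^c}g\ra.
\end{equation}
Here $\Delta^S$ acts as $\Delta_{V_{W_i}}$ in the parameters $i\in S$ and as $\Delta_{W_i}$ in the others.

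Split the sum according to $S$ and to the first index at which $|k_{W_i}|$ is largest. After relabeling, we may assume that this index is $m$. By the symmetry between $f$ and $g$, we may also assume that $m\in S$.

Fix $W'=(W_1,\dots,W_{m-1})$ and $R'=R_1\times\dots\times R_{m-1}$, and put
\[
N=\max_{i<m}|k_{W_i}|,\qquad\lambda'=\prod_{i<m}\lambda(k_{W_i}),\qquad\eps'=\sup_K\Lambda(R'\times K)\,\ft_T(R'\times K)\le\eps.
\]
If $m=1$, then $N=0$ and $\lambda'=1$. The block $W=W_m$ runs over a family which contains all blocks with $|k_W|>N$ and none with $|k_W|<N$. By \eqref{gauge},
\begin{equation}\label{small}
\ft_T(R'\times K)\le\frac{\eps'}{\lambda'\lambda(N)}\qquad\text{for }K\in\D_k,\ |k|\ge N.
\end{equation}

Let $S'=S\setminus\{m\}$. Let $H$ be the span of the Haar functions supported in $R_{S^c}$ whose generations lie in the blocks $W_i$, $i\in S^c$. Define $H'$ in the same way with $S'$. These spaces have finite dimension. For step functions $F,G$ on $\R^{n_m}$ with values in $H$ and $H'$, put
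\[
\la UF,G\ra=|R'|^{-1/2}\la T(\one_{R_{S'}}\otimes F),G\otimes\one_{R_{S^c}}\ra.
\]
The terms of \eqref{LT} with our fixed $W'$ and $R'$ add up to
\[
\mathcal U(F,G)=\sum_W\sum_{K\in\D_{k_W}}\la U(\one_K\Delta_{V_W}F),\one_K\Delta_WG\ra.
\]
Here $F$ and $G$ depend linearly on $f$ and $g$, with $\|F\|=\|\one_{R'}\Delta'f\|$ and $\|G\|=\|\one_{R'}\Delta''g\|$, where $\Delta'$ and $\Delta''$ are the factors of $\Delta^S$ and $\Delta^{S^c}$ in the first $m-1$ parameters. We claim that
\begin{equation}\label{claim}
\mathcal U\text{ is compact}\qquad\text{and}\qquad\|\mathcal U\|\lesssim\eps'\log(e/\eps')/\lambda'.
\end{equation}

This implies Proposition \ref{prop:local}. Indeed, the Cauchy--Schwarz inequality and Lemma \ref{lem:fact}, used in each of the first $m-1$ parameters, give
\[
\sum_{W'}\sum_{R'}\frac1{\lambda'}\|\one_{R'}\Delta'f\|\,\|\one_{R'}\Delta''g\|\le\sum_{W'}\frac{1}{\lambda'}\|\Delta'f\|\,\|\Delta''g\|\lesssim\|f\|\,\|g\|.
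\]
The norm estimate follows. By (H1), $\eps'\to0$ as $R'\to\infty$. By \eqref{blocks}, each $R'$ occurs with only finitely many $W'$. So the same estimate shows that the sum over $(W',R')$ is a norm limit of its finite partial sums, which are compact.

\subsection{Two Carleson conditions}
For $J\subset K$ define operators from $H$ to $H'$ by
\[
c_{K,J}=\la U\one_K,h_J\ra,\qquad c_J=\sum_{\ell(I)=\ell(J)}\la U\one_I,h_J\ra.
\]
The definition \eqref{test} yields
\begin{equation}\label{SO}
\sum_{J\subset K}\|c_{K,J}\xi\|^2\le\ft_T(R'\times K)^2\,|K|\,\|\xi\|^2,\qquad\xi\in H.
\end{equation}
By \eqref{tdecay}, $\|U[\theta]\|\lesssim\omega(\theta)$ for all pairs $\theta$ in the last parameter. Hence
\[
\|c_J-c_{K,J}\|\lesssim|J|^{1/2}\big(1+\dist(J,K^c)/\ell(J)\big)^{-\delta}.
\]
Since $2^{-r}\sum_{s=1}^{2^r}s^{-2\delta}\lesssim2^{-\delta r}$, it follows that
\begin{equation}\label{tail}
\sum_{J\subset K,\ \ell(J)\le2^{-r}\ell(K)}\|c_J-c_{K,J}\|^2\lesssim2^{-\delta r}|K|,\qquad r\ge0.
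\end{equation}

We also need a Carleson condition for the operator norms. Its constant is allowed to be large:
\begin{equation}\label{trace}
\sum_{J\subset K}\|c_J\|^2\le M|K|,\qquad M=C(e+N)^{m-1}.
\end{equation}
To prove it, use the Haar bases of $H$ and $H'$. The matrix entries of $U$ are scalar forms $U_Q$, indexed by the Haar functions $h_Q$ with $Q\subset R'$ and generations in $W_1\times\dots\times W_{m-1}$. Splitting each $\one_{R_i}$ into cubes of side $\ell(Q_i)$, we get
\[
U_Q=(|Q|/|R'|)^{1/2}\sum_{\theta'}T[\theta'],
\]
where $\theta'$ runs over $[m-1]$-pairs with distinct offsets. Each $T[\theta']$ is a one-parameter singular integral whose constant and testing constants are $\lesssim\omega(\theta')$, by \eqref{tdecay}. So the scalar versions of \eqref{SO} and \eqref{tail}, with $r=0$, show that the entries $c_J^Q$ of $c_J$ satisfy
\[
\sum_{J\subset K}|c_J^Q|^2\lesssim|Q||K|/|R'|.
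\]
Now sum over $Q$. We have $\sum_Q|Q|/|R'|\lesssim\prod_{i<m}\#W_i$, and $\#W_i\lesssim e+N$ by \eqref{blocks}. This proves \eqref{trace}, even for Hilbert--Schmidt norms.

\subsection{A single level}
Let $\mathcal U_t$ be the part of $\mathcal U$ with $W$ of level $t$. These blocks are disjoint, and the sets $V_W$ have bounded overlap. So \eqref{SO} and the Cauchy--Schwarz inequality give
\begin{equation}\label{level}
\|\mathcal U_t\|\lesssim\sup_K\ft_T(R'\times K),
\end{equation}
where $K$ runs over the cubes that occur in $\mathcal U_t$. The same bound holds for any subsum. Each term has finite rank, and $\ft_T(R'\times K)\to0$ as $K\to\infty$. Hence $\mathcal U_t$ is compact.

\subsection{The high levels}
Let $3^{t_0}>2N+3$. By \eqref{blocks}, all blocks of level $t\ge t_0$ then occur in $\mathcal U$. Let $\mathcal G$ be the union of the generations $\D_{k_W}$ with $W$ of level $t_0$. Suppose that
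\begin{equation}\label{tau}
2^{-\delta3^{t_0}/2}+\sup_{K\in\mathcal G}\ft_T(R'\times K)\le\tau.
\end{equation}
We show that
\begin{equation}\label{high}
\Big\|\sum_{t\ge t_0}\mathcal U_t\Big\|\lesssim\tau\log(2+M/\tau^2).
\end{equation}

For $t\ge t_0$ we have
\[
\mathcal U_t(F,G)=\sum_J\big\la c_{K_t(J),J}\,d_tF(J),\la G,h_J\ra\big\ra.
\]
Replace $c_{K_t(J),J}$ by $c_J$. Since $\ell(J)\le2^{1-3^t}\ell(K_t(J))$, \eqref{tail} and the argument for \eqref{level} show that the error has norm $\lesssim2^{-\delta3^t/2}$. The sum of the errors is $\lesssim\tau$. After the replacement the sum over $t$ telescopes to
\begin{equation}\label{delayed}
\sum_J\big\la c_J\la F\ra_{K_{t_0}(J)},\la G,h_J\ra\big\ra.
\end{equation}

For $K\in\mathcal G$ let $C_K\xi=|K|^{-1/2}(c_J\xi)_{J:\,K_{t_0}(J)=K}$, an element of a direct sum of copies of $H'$. For every $P\in\mathcal G$, the estimates \eqref{SO}, \eqref{tail} and \eqref{trace} give
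\[
\sum_{K\in\mathcal G,\ K\subset P}|K|\,\|C_K\xi\|^2\lesssim\tau^2|P|\,\|\xi\|^2,\qquad
\sum_{K\in\mathcal G,\ K\subset P}|K|\,\|C_K\|^2\le M|P|.
\]
In the first inequality we used that all the cubes $J$ involved have $\ell(J)\le2^{1-3^{t_0}}\ell(P)$. The form \eqref{delayed} is bounded by $(\sum_{K\in\mathcal G}|K|\,\|C_K\la F\ra_K\|^2)^{1/2}\|G\|$. Lemma \ref{lem:emb} now proves \eqref{high}.

\subsection{Proof of the claim}
As $t_0\to\infty$, the left side of \eqref{tau} tends to zero, by \eqref{blocks} and (H1). Since $M$ does not depend on $t_0$, \eqref{high} shows that $\mathcal U$ is a norm limit of the compact forms $\sum_{t<t_0}\mathcal U_t$. So $\mathcal U$ is compact.

For the norm we may assume that $\eps'>0$. Take the least $t_0$ with $3^{t_0}\ge3(e+N)/\eps'$. Then
\[
2^{-\delta3^{t_0}/2}\lesssim\Big(\frac{\eps'}{e+N}\Big)^m\le\frac{\eps'}{\lambda'\lambda(N)}.
\]
By \eqref{small}, condition \eqref{tau} holds with $\tau=C\eps'/(\lambda'\lambda(N))$. Both $t_0$ and $\log(2+M/\tau^2)$ are $\lesssim\lambda(N)\log(e/\eps')$. Hence \eqref{level} and \eqref{high} yield
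\[
\|\mathcal U\|\lesssim\tau\,\lambda(N)\log(e/\eps')\lesssim\eps'\log(e/\eps')/\lambda'.
\]
This proves \eqref{claim}, and with it Proposition \ref{prop:local} and Theorem \ref{thm:main}.

\section{Optimality of the gauge}\label{sec:sharp}

In this section $(\cdot,\cdot)$ is the Hermitian inner product and $*$ on an operator denotes its adjoint.

\subsection{A building block}
In $\R^n$ fix a real even Schwartz function $\varphi$ with $\one_{|\xi|\le1/8}\le\widehat\varphi\le\one_{|\xi|\le1/4}$. Fix also a nonzero Schwartz function $0\le\chi\le1$ with spectrum in $\{|\xi|\le1\}$. Write $\varphi_\gamma=\gamma^n\varphi(\gamma\,\cdot)$ and $e_\gamma(x)=e^{2\pi i\gamma x\cdot\mathbf e}$, where $\mathbf e$ is the first coordinate vector.

Let $N\ge2$, and let $\mu$ run over a set of at most $N^{m-1}$ \emph{labels}. Choose distinct numbers $\gamma_{k,\mu}$ and $\nu_k$, $1\le k\le N$, in $\{100^s:s\in\N,\ 2N^m<s\le4N^m\}$ such that $\nu_{k-1}<\gamma_{k,\mu}<\nu_k$, where $\nu_0=0$. For $1\le l<k\le N$ put
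\[
X_{k,l,\mu}f=e_{\gamma_{k,\mu}}\cdot\big(\varphi_{\gamma_{k,\mu}}*(e_{-\nu_l}\chi f)\big),\qquad
Y_{l,\mu}=\sum_{l<k\le N}\frac{X_{k,l,\mu}}{k-l}.
\]
We call $\gamma=\gamma_{k,\mu}$ the \emph{frequency} of $X_{k,l,\mu}$. This operator is compact and has norm at most $1$. Its range has spectrum in $\{|\xi-\gamma\mathbf e|\le\gamma/4\}$, so different frequencies give orthogonal ranges. For every multi-index $\alpha$, its kernel satisfies
\begin{equation}\label{bump}
|\partial_{x,y}^\alpha X_{k,l,\mu}(x,y)|\lesssim_\alpha\gamma^{n+|\alpha|}(1+\gamma|x-y|)^{-n-|\alpha|-1}.
\end{equation}
A look at the spectra also gives
\begin{equation}\label{exact}
\big(X_{k,l,\mu}(e_{\nu_{l'}}\chi),e_{\gamma_{k',\mu'}}\chi\big)=\one_{(k,l,\mu)=(k',l',\mu')}\int\chi^3,
\qquad X_{k,l,\mu}\chi=e_{\gamma_{k,\mu}-\nu_l}\chi^2.
\end{equation}

\begin{lemma}\label{lem:block}
Let $I\in\D_j$ and $\rho=\min\{1,C^{N^m}2^{-|j|/2}\}$, where $C$ is a large constant. Then for all scalars $\xi_{l,\mu}$,
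\[
\Big\|\sum_{l,\mu}\xi_{l,\mu}Y_{l,\mu}h_I^0\Big\|^2\lesssim\rho^2\sum_{l,\mu}|\xi_{l,\mu}|^2,
\qquad\sum_{l,\mu}\|Y_{l,\mu}^*h_I^0\|^2\lesssim\rho^2.
\]
\end{lemma}

\begin{proof}
Both $\|X_{k,l,\mu}h_I^0\|$ and $\|X_{k,l,\mu}^*h_I^0\|$ are $\lesssim\min\{\gamma_{k,\mu}^{n/2}|I|^{1/2},|I|^{-1/2}\}$. This gives both estimates with $C^{N^m}2^{-|j|/2}$ in place of $\rho$. It remains to prove them with $1$ in place of $\rho$.

By orthogonality we may fix $\mu$ in the first estimate, and we drop it from the notation. The left side equals
\[
\sum_k\|\varphi_{\gamma_k}*(\chi h_I^0p_k)\|^2,\qquad p_k=\sum_{l<k}\frac{\xi_le_{-\nu_l}}{k-l}.
\]
Let $l_0$ be the number of $l\ge1$ with $\nu_l\ell(I)\le1$. For $k\le l_0$, Young's inequality bounds the $k$th term by $C(\gamma_k\ell(I))^n\|p_k\|_\infty^2\lesssim100^{k-l_0}\sum_l|\xi_l|^2$. For $l,l'>l_0$ we have $|\la e_{\nu_l-\nu_{l'}}\ra_I|\lesssim100^{-|l-l'|}$. Hence for $k>l_0$ the $k$th term is at most
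\[
\la|p_k|^2\ra_I\lesssim\Big(\sum_{l\le l_0}\frac{|\xi_l|}{k-l}\Big)^2+\sum_{l_0<l<k}\frac{|\xi_l|^2}{(k-l)^2}.
\]
The sum over $k>l_0$ is $\lesssim\sum_l|\xi_l|^2$. For the first term this is Hilbert's inequality, since $k-l=(k-l_0)+(l_0-l)$.

For the second estimate, Plancherel's theorem gives
\[
a_\gamma:=\|\varphi_\gamma*(e_{-\gamma}h_I^0)\|\lesssim\min\{\gamma\ell(I),(\gamma\ell(I))^{-1}\}^{1/2}.
\]
Since $\|X_{k,l,\mu}^*h_I^0\|\le a_{\gamma_{k,\mu}}$, Minkowski's inequality yields
\[
\Big(\sum_{l,\mu}\|Y_{l,\mu}^*h_I^0\|^2\Big)^{1/2}\le\sum_{k,\mu}a_{\gamma_{k,\mu}}\Big(\sum_{l<k}(k-l)^{-2}\Big)^{1/2}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Coupling the parameters}
Let $N_1=N_2\ge N_3\ge\dots\ge N_m\ge2$, and put $L=\prod_i\log N_i$. In the $i$th parameter use the building block with $N=N_i$. The labels are $l'=(l_2,\dots,l_m)$ in the first parameter and $l_1$ in the second. The other parameters have a single label, which we omit. Define
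\[
T_{\vec N}=\sum_{1\le l_i\le N_i}Y_{l_1,l'}^*\otimes Y_{l_2,l_1}\otimes Y_{l_3}\otimes\dots\otimes Y_{l_m}.
\]

\begin{lemma}\label{lem:TN}
We have $\|T_{\vec N}\|\simeq L$. If $R_i\in\D_{j_i}$ for each $i$, then
\begin{equation}\label{tTN}
\ft_{T_{\vec N}}(R)\lesssim\prod_{i=1}^m\min\{1,C^{N_i^m}2^{-|j_i|/2}\}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $T_{\vec N}$ into tensor products of the operators $X$ and $X^*$, and fix the differences $d_i=k_i-l_i$. Then $\vec l=(l_1,\dots,l_m)$ is determined by the frequency in the first parameter. It is also determined by the frequencies in the other parameters taken together. So the terms have orthogonal ranges, and so do their adjoints. Their sum has norm at most $\prod_id_i^{-1}$, and summation over the $d_i$ gives $\|T_{\vec N}\|\lesssim L$.

For the lower bound take
\begin{align*}
f&=\sum_{k_1,l_2,\dots,l_m}e_{\gamma_{k_1,l'}}\chi\otimes e_{\nu_{l_2}}\chi\otimes\dots\otimes e_{\nu_{l_m}}\chi,\\
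g&=\sum_{l_1,k_2,\dots,k_m}e_{\nu_{l_1}}\chi\otimes e_{\gamma_{k_2,l_1}}\chi\otimes e_{\gamma_{k_3}}\chi\otimes\dots\otimes e_{\gamma_{k_m}}\chi.
\end{align*}
Both sums are orthogonal, so $\|f\|\|g\|\simeq\prod_iN_i$. By \eqref{exact},
\[
(T_{\vec N}f,g)\simeq\prod_i\sum_{1\le l<k\le N_i}\frac1{k-l}\simeq L\prod_iN_i.
\]

To prove \eqref{tTN}, fix $S$. Let $v^i_{\vec l}$ be the image of $h^0_{R_i}$ under the $i$th factor in the definition of $T_{\vec N}$ if $i\in S$, and under its adjoint otherwise. We must estimate
\[
\Sigma=\sum_{\vec l}\Big(f,\bigotimes_{i\notin S}v^i_{\vec l}\Big)\Big(\bigotimes_{i\in S}v^i_{\vec l},g\Big)
\]
for unit vectors $f,g$. Divide $v^i_{\vec l}$ by the $i$th factor on the right of \eqref{tTN}, so that the goal becomes $|\Sigma|\lesssim1$.

The family $v^1$ is indexed by all of $\vec l$. The families $v^2,v^3,\dots,v^m$ are indexed by the independent indices $(l_1,l_2),l_3,\dots,l_m$. By Lemma \ref{lem:block}, each family satisfies Bessel's inequality in its index with a bounded constant. Its norms are moreover square summable, with bounded sum, if $i=1\in S$ or if $2\le i\notin S$. For a Bessel family $(v_a)$ and arbitrary vectors $z_a$ we have $\|\sum_av_a\otimes z_a\|^2\lesssim\sum_a\|z_a\|^2$.

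If $1\in S$, apply this to the Bessel family $v^2_{\vec l}\otimes\dots\otimes v^m_{\vec l}$. It gives $|\Sigma|^2\lesssim\sum_{\vec l}\|v^1_{\vec l}\|^2\lesssim1$. If $1\notin S$, apply it to $v^1_{\vec l}$. It gives
\[
|\Sigma|^2\lesssim\sum_{\vec l}\Big|\Big(\bigotimes_{i\in S}v^i_{\vec l},g\Big)\Big|^2\prod_{i\notin S,\ i\ge2}\|v_{\vec l}^i\|^2\lesssim1,
\]
because the last sum factors over the independent indices.
\end{proof}

Take a sequence $\vec N^j$ as above with $N_1^{j+1}\ge2N_1^j$. Write $T_j$ and $L_j$ for the corresponding operators and numbers.

\begin{lemma}\label{lem:sum}
If $0<c_j\le1$, then $T=\sum_jc_jL_j^{-1}T_j$ is an $L^2$ bounded singular integral with smooth kernels. It is not compact if $c_j=1$ for all $j$.
\end{lemma}

\begin{proof}
Different $T_j$ use disjoint sets of frequencies in each of the first two parameters. So they have orthogonal ranges, and so do their adjoints. The assertions about boundedness and compactness now follow from $\|T_j\|\simeq L_j$. Boundedness gives Definition \ref{def:SIO}(i).

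Let $\emptyset\ne A\subset[m]$. Consider the operator-valued kernel $\mathcal K_A$ of $T$ in the variables of $A$, and collect the terms having given frequencies $(\gamma_i)_{i\in A}$. Fix $j$ and the differences $d_i$. If $1\in A$, at most one term remains. Otherwise, distinct remaining terms have different frequencies in the first parameter and also in some other parameter of $A^c$. They are thus orthogonal on both sides, as in the proof of Lemma \ref{lem:TN}. Summation over the $d_i$ costs a factor $\lesssim L_j$, which is cancelled by the normalization.

If $A$ contains $1$ or $2$, the given frequencies determine $j$. Otherwise the contributions of different $j$ are again orthogonal on both sides. Hence each derivative of the collected terms is bounded in norm by the product over $i\in A$ of the bounds \eqref{bump}. Summing over the $\gamma_i$, which are powers of $100$, we obtain
\[
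\|\partial^\alpha\mathcal K_A(x,y)\|\lesssim_\alpha\prod_{i\in A}|x_i-y_i|^{-n_i-|\alpha_i|}.
\]
This implies Definition \ref{def:SIO}(ii) with $\delta=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\Lambda'$ be a gauge, and suppose that $N_i^m\lesssim1+\kappa_i$ for each $i$. We first note that
\begin{equation}\label{gaugeTN}
\Lambda'(R)\,\ft_{T_{\vec N}}(R)\lesssim\Lambda'(\kappa)\qquad\text{and}\qquad\lim_{R\to\infty}\Lambda'(R)\,\ft_{T_{\vec N}}(R)=0.
\end{equation}
Indeed, let $R$ have generations $j_i$, and let $r\ge0$ be the least integer with $1+|j_i|\le2^r(1+\kappa_i)$ for all $i$. The doubling property gives $\Lambda'(R)\le C^r\Lambda'(\kappa)$, while \eqref{tTN} gives $\ft_{T_{\vec N}}(R)\lesssim2^{-c2^r}$. This proves the bound, and the limit as $r\to\infty$. For bounded $r$ the limit holds because $T_{\vec N}$ is compact.

(a) If $\Lambda'\ge c\Lambda$, apply Theorem \ref{thm:main}. Otherwise choose $\kappa^j$ with $\Lambda'(\kappa^j)\le2^{-j}\Lambda(\kappa^j)$. After passing to a subsequence and relabeling the parameters, we have $\kappa_1^j\ge\dots\ge\kappa_m^j$. We may lower $\kappa_1^j$ to $\kappa_2^j$, since this keeps $\Lambda(\kappa^j)$ and does not increase $\Lambda'(\kappa^j)$. As $\Lambda'\ge\Lambda'(0)>0$, we have $\kappa_2^j\to\infty$.

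Put $N_i^j=1+\lceil(1+\kappa_i^j)^{1/m}\rceil$, so that $L_j\simeq\Lambda(\kappa^j)$. Pass to a further subsequence with $N_1^{j+1}\ge2N_1^j$. By Lemma \ref{lem:sum}, $T=\sum_jL_j^{-1}T_j$ is a bounded singular integral which is not compact. On the other hand,
\[
\Lambda'(R)\,\ft_T(R)\le\sum_jL_j^{-1}\Lambda'(R)\,\ft_{T_j}(R).
\]
By \eqref{gaugeTN}, the $j$th term is $\lesssim2^{-j}$ and tends to zero as $R\to\infty$. Hence $\Lambda'(R)\ft_T(R)\to0$.

(b) Take $N_i^j=4^j$ for all $i$, and let $T=\sum_{j\ge1}2^{-j}L_j^{-1}T_j$. By \eqref{gaugeTN} with $\Lambda'=\Lambda$ and $\kappa_i=4^{jm}$, this singular integral satisfies (H1). Transposition in the first parameter replaces each $X^*$ by the operator whose kernel is the complex conjugate of that of $X$. Apply the transposed terms to $\chi\otimes\dots\otimes\chi$. By the second identity in \eqref{exact}, the resulting functions are mutually orthogonal, over all $j$ and all $k_i,l_i$. Those with a given $j$ and with all $k_i-l_i=1$ have squared norms adding up to
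\[
\simeq4^{-j}L_j^{-2}(4^j-1)^m\simeq4^{j(m-1)}j^{-2m}.
\]
This tends to infinity, so the partial transpose is unbounded on $L^2$. \qed

\end{document}
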